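# The mean is an approximate solution: a one-page proof of the uniform-in-time 1/N mean-field estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Huffman proved that the empirical measure of $N$ mean-field interacting jump processes on a finite set approximates its limit with weak error $O(1/N)$, uniformly in time, when the limiting flow is exponentially stable. We prove this by applying one Gronwall lemma twice. Applied to the empirical measure, the lemma bounds the variance by $O(1/N)$. The mean of the empirical measure therefore solves the limiting equation up to $O(1/N)$, and the same lemma applied to the mean finishes the proof. No master equation is used, and the flow is never differentiated in its initial condition.

## 1. The theorem

Let $S\subset\mathbb R^d$ be the simplex of probability row vectors, with vertices $e_1,\dots,e_d$. We write $|\cdot|$ for the Euclidean norm, and $\|V\|=(\mathbb E|V|^2)^{1/2}$ for a random vector $V$.

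A scalar- or vector-valued function $F$ on $S$ is $C^{1,1}$ if it is differentiable and its derivative $DF$, acting on zero-sum vectors, is Lipschitz in the operator norm. This is the class (D-Lip) of [4], where $DF(\mu)v$ is written $\sum_z\frac{\delta F}{\delta\mathfrak m}(\mu,z)v_z$.

For each $\mu\in S$ let $\alpha(\mu)$ be a $d\times d$ rate matrix. Consider $N$ particles on $\{1,\dots,d\}$ with empirical measure $\mu^N_t$, each jumping from $x$ to $y\ne x$ at rate $\alpha_{xy}(\mu^N_t)$. Then $\mu^N$ is a Markov chain on a finite subset of $S$, with transitions

$$
\mu\longrightarrow\mu+\frac{e_y-e_x}{N}\qquad\text{at rate }N\mu_x\alpha_{xy}(\mu). \tag{1}
$$

Put $b(\mu)=\mu\alpha(\mu)$, and let $\phi_t:S\to S$ be the flow of the Kolmogorov equation $\dot m=b(m)$. The limiting nonlinear Markov chain with initial law $\mu_0$ has law $m_t=\phi_t(\mu_0)$ at time $t$. The flow is *exponentially stable* if there are $c\ge1$ and $\lambda>0$ such that

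$$
|\phi_t(\mu)-\phi_t(\nu)|\le c\,e^{-\lambda t}|\mu-\nu|\qquad(\mu,\nu\in S,\ t\ge0). \tag{2}
$$

**Theorem.** *Suppose that $\alpha$ is $C^{1,1}$ and that (2) holds. There are constants $A,B$, depending only on $\alpha$, with the following property. For every $N\ge1$ and $\mu_0\in S$, if the particles start independently with law $\mu_0$, then every $C^{1,1}$ function $\Phi:S\to\mathbb R$ satisfies*

$$
\sup_{t\ge0}\big|\mathbb E\,\Phi(\mu^N_t)-\Phi(m_t)\big|\le\frac{\tfrac12A\operatorname{Lip}(D\Phi)+B\operatorname{Lip}(\Phi)}{N}.
$$

This gives the main theorem of Cohen and Huffman [4, Theorem 2.7] at full strength. The statements differ in three ways.

- Their hypothesis (Erg) consists of (2) together with a uniform-in-time Lipschitz bound on the derivative of $\phi_t$. We do not assume the second part.
- They use the $\ell^1$ norm, which only changes the constants.
- They leave the dependence of the constant on $\Phi$ implicit. Some dependence is necessary, since the left side is homogeneous in $\Phi$.

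## 2. Previous work and what is new

Convergence on bounded time intervals goes back to Kurtz [9]. Weak errors of order $1/N$ on bounded intervals appear in Bátkai, Kiss, Sikolya and Simon [2] and in Gast [7]. In the stationary regime, under exponential stability, Ying [11] proved a mean-square error of order $1/N$, and Gast [7] proved a weak error of order $1/N$. Gast, Bortolussi and Tribastone [8] obtained expansions in powers of $1/N$ in both regimes, under stronger smoothness assumptions. Delarue and Tse [6] proved a uniform-in-time weak estimate for diffusions on the torus, and [4] adapts their method to finite state spaces.

The proofs of long-time $1/N$ weak estimates known to us transport the test function along the flow and compare generators. They therefore need second-order control of $\mu\mapsto\Phi(\phi_t(\mu))$ for large $t$. In [4] the argument consists of:

- a chain rule for functional derivatives;
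- regularity of $\Phi\circ\phi_t$, and the master equation that it solves;
- an Itô expansion along the particle system, whose remainder must be both of order $1/N$ and integrable in time;
- a separate resampling argument for the initial condition.

**What is new** is a proof that needs none of these steps. Its two ingredients are known separately.

The first is that a local error bound and contraction together give a uniform error bound. This is a classical principle, treated systematically by Schuh and Souttar [10], and our lemma is an instance of it. Applied to $\mu^N_t$, it gives only the strong rate $N^{-1/2}$. Applied directly to the weak error, it again requires second-order control of the flow.

The second is that the mean solves the limiting equation up to a variance term. This is the starting point of moment closure, and Armbruster [1] used it to prove convergence on bounded time intervals.

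Our observation is that the contraction principle can be applied a second time, to the deterministic path $t\mapsto\mathbb E\mu^N_t$. This path lies in $S$, so (2) is all the stability it needs.

Besides the inequalities of Taylor, Minkowski and Gronwall, we use one textbook fact (see, for example, [5]).

**Dynkin martingales.** *Let $Z$ be a Markov chain on a finite subset of $\mathbb R^d$ with jump rates $Q(z,z')$. Set*

$$
\beta(z)=\sum_{z'\ne z}Q(z,z')(z'-z),\qquad \gamma(z)=\sum_{z'\ne z}Q(z,z')|z'-z|^2 .
$$

*Then $M_t=Z_t-Z_0-\int_0^t\beta(Z_r)\,dr$ is a martingale, and $\|M_t-M_s\|^2=\mathbb E\int_s^t\gamma(Z_r)\,dr$ for $s\le t$.*

## 3. The proof

By the product rule, $b$ is $C^{1,1}$. Define

$$
L=\operatorname{Lip}(b),\qquad q=\max_{\mu,x}|\alpha_{xx}(\mu)|,\qquad T=\frac{\log(2c)}{\lambda},\qquad K=c+2e^{LT},
$$

so that $ce^{-\lambda T}=\frac12$. For a right-continuous $S$-valued process $Z$, random or deterministic, define its *defect* by

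$$
W_t=Z_t-Z_0-\int_0^tb(Z_r)\,dr .
$$

**Lemma.** *Suppose that $\|Z_0-\mu_0\|\le\varepsilon$, and that $\|W_{s+h}-W_s\|\le\varepsilon$ for all $s\ge0$ and $h\in[0,T]$. Then $\|Z_t-m_t\|\le K\varepsilon$ for all $t\ge0$.*

*Proof.* Fix $s\ge0$. For $h\in[0,T]$,

$$
Z_{s+h}-\phi_h(Z_s)=W_{s+h}-W_s+\int_0^h\big[b(Z_{s+r})-b(\phi_r(Z_s))\big]\,dr .
$$

Hence the bounded function $g(h)=\|Z_{s+h}-\phi_h(Z_s)\|$ satisfies $g(h)\le\varepsilon+L\int_0^hg(r)\,dr$. Gronwall's inequality gives $g(h)\le e^{LT}\varepsilon$.

Put $u(t)=\|Z_t-m_t\|$. Since $m_{s+h}=\phi_h(m_s)$, the triangle inequality and (2) give

$$
u(s+h)\le c\,e^{-\lambda h}u(s)+e^{LT}\varepsilon .
$$

Taking $s=0$ shows that $u\le K\varepsilon$ on $[0,T]$. Taking $h=T$ shows that $u(s)\le K\varepsilon$ implies $u(s+T)\le\frac12K\varepsilon+e^{LT}\varepsilon\le K\varepsilon$. The lemma follows by induction. ∎

*Proof of the theorem.*

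**Step 1: apply the lemma to $\mu^N$.** For the chain (1),

$$
\beta(\mu)=\sum_{x\ne y}\mu_x\alpha_{xy}(\mu)(e_y-e_x)=b(\mu),\qquad
\gamma(\mu)=\frac2N\sum_{x\ne y}\mu_x\alpha_{xy}(\mu)\le\frac{2q}N .
$$

So the defect of $\mu^N$ is its Dynkin martingale $M$, and $\|M_{s+h}-M_s\|^2\le2qT/N$ for $h\le T$. By independence, $\|\mu^N_0-\mu_0\|^2=(1-|\mu_0|^2)/N\le1/N$. The lemma with $\varepsilon^2=(1+2qT)/N$ gives, for all $t\ge0$,

$$
\|\mu^N_t-m_t\|^2\le\frac AN,\qquad A:=K^2(1+2qT). \tag{3}
$$

**Step 2: expand around the mean.** Let $F$ be $C^{1,1}$, and let $V$ be a random point of $S$. Then $\mathbb EV\in S$ by convexity. In the first-order Taylor expansion of $F(V)$ at $\mathbb EV$, the linear term has mean zero, so

$$
|\mathbb EF(V)-F(\mathbb EV)|\le\tfrac12\operatorname{Lip}(DF)\,\|V-\mathbb EV\|^2. \tag{4}
$$

Put $\bar\mu_t=\mathbb E\mu^N_t$. The mean minimizes the mean-square distance, so $\|\mu^N_t-\bar\mu_t\|\le\|\mu^N_t-m_t\|$. Thus (3) and (4) give, for all $t\ge0$,

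$$
|\mathbb EF(\mu^N_t)-F(\bar\mu_t)|\le\frac{A\operatorname{Lip}(DF)}{2N}. \tag{5}
$$

**Step 3: apply the lemma to the mean.** Since $\bar\mu_0=\mu_0$ and $\mathbb EM_t=0$, we have $\bar\mu_t=\mu_0+\int_0^t\mathbb E\,b(\mu^N_r)\,dr$. The defect of the path $\bar\mu$ is therefore

$$
\int_0^t\big[\mathbb E\,b(\mu^N_r)-b(\bar\mu_r)\big]\,dr .
$$

By (5) with $F=b$, the lemma applies with $\varepsilon=TA\operatorname{Lip}(Db)/(2N)$. It gives, for all $t\ge0$,

$$
|\bar\mu_t-m_t|\le\frac BN,\qquad B:=\tfrac12KTA\operatorname{Lip}(Db). \tag{6}
$$

Finally, by (5) with $F=\Phi$ and by (6),

$$
|\mathbb E\Phi(\mu^N_t)-\Phi(m_t)|\le|\mathbb E\Phi(\mu^N_t)-\Phi(\bar\mu_t)|+|\Phi(\bar\mu_t)-\Phi(m_t)|
\le\frac{A\operatorname{Lip}(D\Phi)}{2N}+\frac{B\operatorname{Lip}(\Phi)}N .\qquad∎
$$

## 4. Remarks

The proof above does not depend on these remarks.

**The rate is optimal.** For $\Phi(\mu)=|\mu-\mu_0|^2$, the error at $t=0$ equals $(1-|\mu_0|^2)/N$.

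**Independence is not needed.** Suppose only that $\|\mu^N_0-\mu_0\|^2\le a/N$ and $|\mathbb E\mu^N_0-\mu_0|\le a/N$. Take $\varepsilon^2=(a+2qT)/N$ in Step 1, and add $a/N$ to $\varepsilon$ in Step 3. The theorem follows with constants that also depend on $a$.

**Less smoothness gives intermediate rates.** Suppose that (2) holds and that $D\alpha$ and $D\Phi$ are only $\theta$-Hölder, with $0<\theta\le1$. The lemma and Step 1 are unchanged. The right side of (4) becomes a constant times $\mathbb E|V-\mathbb EV|^{1+\theta}\le\|V-\mathbb EV\|^{1+\theta}$. Steps 2 and 3 then give a weak error $O(N^{-(1+\theta)/2})$, uniformly in time.

**The second half of (Erg) is automatic.** For $C^{1,1}$ rates it follows from (2), by the same lemma. Let $\xi$ equal $\nu$ with probability $p$, and $\mu$ otherwise. By (2), the variance of $\phi_t(\xi)$ is at most $c^2p(1-p)|\mu-\nu|^2$. Apply (4) and the lemma to the path $t\mapsto\mathbb E\phi_t(\xi)$ as in Step 3, with $\mu_0=\mathbb E\xi$. With $\kappa=KTc^2\operatorname{Lip}(Db)$, this gives

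$$
\big|(1-p)\phi_t(\mu)+p\,\phi_t(\nu)-\phi_t\big((1-p)\mu+p\nu\big)\big|\le\tfrac\kappa2\,p(1-p)|\mu-\nu|^2 .
$$

So each coordinate of $\phi_t$ is both semiconcave and semiconvex with constant $\kappa$. On an open convex set, such a function is differentiable with a $\kappa$-Lipschitz gradient [3, §3.3]. We apply this on the relative interior of $S$ and extend to $S$ by continuity. Moreover, $|D\phi_t|\le c$ by (2). Hence the functional derivative $D\phi_t(\mu)(e_z-\mu)$ is Lipschitz in $\mu$, uniformly in $t$, which is the second half of (Erg).
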